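\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Small Mandelbrot sets need not shrink in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every degree $d\ge 3$, and arbitrarily near any Misiurewicz polynomial, we construct small Mandelbrot sets whose periods tend to infinity and which converge to an almost conformal copy of the Mandelbrot set. Thus the tunings of their centers by different quadratic polynomials have different limits. This gives a negative answer to a question on tuning from the 1989 Stony Brook problem list. The hyperbolic components of these centers accumulate on an open piece of a complex hypersurface. We also show that hyperbolic components with all periods tending to infinity can fail to shrink at Siegel and Cremer polynomials, and even at polynomials whose cycles are all repelling.
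\end{abstract}

\maketitle

\section{Introduction}

Write $Q_c(z):=z^2+c$, and let $M$ be the {\it Mandelbrot set}, which consists of the parameters $c$ such that the filled Julia set $K(Q_c)$ is connected. Let $\cP_d\cong\C^{d-1}$ be the space of monic centered polynomials of degree $d$, with the Euclidean metric. A polynomial is {\it Misiurewicz} if all its critical points are strictly preperiodic. It is {\it hyperbolic} if they are all attracted to attracting cycles. A connected component of the set of hyperbolic polynomials is of {\it disjoint type} if its members have $d-1$ attracting cycles in $\C$. The {\it center} of such a component is the member whose critical points are all periodic.

Suppose that $P\in\cP_d$ has a simple periodic critical point $\omega$ whose cycle attracts no other critical point, and let $c\in M$. {\it Tuning}, introduced by Douady and Hubbard, replaces the closure of the Fatou component of $\omega$, and each of its iterated preimages, by a copy of $K(Q_c)$. We denote the resulting polynomial by $P\perp c$. As $c$ ranges over $M$, these polynomials form a {\it small Mandelbrot set} with center $P=P\perp0$.

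The section on surgery in the problem list of the 1989 Stony Brook conference, contributed by Douady, Bielefeld and Shishikura, asks whether the tunings of a convergent sequence have a limit independent of the inserted polynomial \cite[\S2, Question 8]{B}. The question reappears in Bielefeld's contribution to \cite{BL}, again as Question 8. When the inserted polynomial is quadratic it reads as follows.

\begin{ques}
Let $P_n$ be polynomials with a superattracting cycle whose period tends to infinity, and suppose that $P_n\to P_\infty$. Do the tunings $P_n\perp c$ also tend to $P_\infty$?
\end{ques}

For $d=2$ the answer is yes provided that $M$ is locally connected, as one sees from the theory of fibers \cite{Sch}. (See \cite{Du} for a survey of that conjecture.) We know of no earlier answer for $d\ge3$.

Our first result is that the answer is no for every $d\ge3$ and every $c\ne0$ (Theorem A). A single sequence $P_n$ of centers of disjoint type works for all $c$ at once. The limit of $P_n\perp c$ depends injectively on $c$, and it traces a quasiconformal copy of $M$ with dilatation as close to $1$ as we wish. Such sequences exist near every Misiurewicz polynomial.

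Our second result concerns the hyperbolic components of the $P_n$. Although all their periods tend to infinity, they accumulate on an open piece of a complex hypersurface, which is the largest dimension possible (Theorem B).

In these two theorems the limit polynomials have a parabolic cycle. Our last result shows that this is not necessary for hyperbolic components to stay large. The limit can have an indifferent cycle with any prescribed multiplier, or it can have only repelling cycles (Theorem C).

Several other failures of the quadratic picture are known in higher degree. The closest to Theorems A and B is due to Lavaurs \cite{L}. Following Milnor's experiments \cite{Mi1}, he used parabolic implosion to prove that the cubic connectedness locus is not locally connected. Epstein and Yampolsky \cite{EY} proved the real analogue, and described a product of Mandelbrot sets whose corner is blown up. Inou \cite{I} proved that the straightening maps of Inou and Kiwi \cite{IK} are discontinuous outside the disjoint type case. The closest results to Theorem C are those of Buff and Henriksen \cite{BH}, who found non-locally connected Julia sets in cubic parameter slices, and of Henriksen \cite{He}, who disproved combinatorial rigidity for cubic polynomials. The model behind our constructions is the family of filled Julia sets over $M$, whose local connectivity is studied by Wang \cite{W}. As far as we know, none of these works gives hyperbolic components or small Mandelbrot sets of definite size with all periods tending to infinity.

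Section 2 contains the definition of a small Mandelbrot set and the precise statements. Section 3 collects what we need on quadratic-like families and parabolic implosion. In Section 4 we rescale $\cP_d$ near a Misiurewicz polynomial. Theorems A, B and C are proved in Sections 5, 6 and 7, and Section 8 lists some remaining questions.

\section{Small Mandelbrot Sets and the Statements of the Results}

\noindent{\bf Notation.}
We fix $d\ge3$ and put $m:=d-1$. The critical points of $f\in\cP_d$ are denoted by $\omega_1,\dots,\omega_m$. We write $D(r):=\{|z|<r\}$, and $\ov D(r)$ for its closure. All cycles are cycles in $\C$.

\medskip\noindent{\bf Small Mandelbrot sets.}
As in Douady and Hubbard \cite{DH2}, we realize tuning as the inverse of straightening in a family of quadratic-like maps.

\begin{defn}\label{def}
Let $\Gamma:D(4)\to\cP_d$ be a holomorphic embedding along which the critical points are distinct, and let $\nu\ge2$. Assume the following for the polynomials $f=\Gamma(a)$.
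\begin{itemize}
\item[(a)] The points $\omega_2,\dots,\omega_m$ belong to distinct cycles, whose periods do not depend on $a$.
\item[(b)] There is a quadratic-like restriction $f^\nu:U'_a\to U_a$ with critical point $\omega_1$. The boundaries of $U_a$ and $U_a'$ are analytic curves that move holomorphically.
\item[(c)] The disks $\ov{U_a},\ f(\ov{U_a'}),\dots,f^{\nu-1}(\ov{U_a'})$ are pairwise disjoint and miss the cycles in (a).
\item[(d)] Straightening is a homeomorphism from the connectedness locus of the family in (b) onto $M$.
\end{itemize}
The image of this locus under $\Gamma$ is a {\it small Mandelbrot set}. Its {\it center} $P$ is the member that corresponds to $0\in M$. The {\it tuning} $P\perp c$ is the member that corresponds to $c\in M$.
\end{defn}

Condition (c) is included to make the link with the cut-and-paste description in \cite{B,BL} visible. The disks and cycles in (c) contain all the critical values, and they move without collision as $a$ varies. Their motion extends to an isotopy of the plane, which lifts under $f$ outside $U'_a$. So, up to isotopy, $P\perp c$ is obtained by changing $P$ on $U'$ alone, in such a way that the return map becomes $Q_c$.

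\medskip
We can now state the results. In all three of them, $\cN$ is an arbitrary neighborhood of an arbitrary Misiurewicz polynomial in $\cP_d$.

\begin{thmA}[\bf The Mandelbrot set survives in the limit]
For every $\kappa\in(0,1)$ there exist small Mandelbrot sets in $\cN$ with centers $P_n$, a holomorphic embedding $\Gamma_\infty:D(4)\to\cN$, and a $(1+\kappa)$-quasiconformal homeomorphism $\alpha$ of $\C$ with $\alpha(M)\subset D(4)$, such that:
\begin{itemize}
\item[(1)] $P_n$ has $m$ distinct superattracting cycles, and all their periods tend to infinity;
\item[(2)] every polynomial $\Gamma_\infty(a)$ has a parabolic cycle;
\item[(3)] $P_n\perp c\to\Gamma_\infty(\alpha(c))$ as $n\to\infty$, uniformly in $c\in M$.
\end{itemize}
In particular $P_n$ converges, and $\lim P_n\perp c\ne\lim P_n$ for every $c\in M\smallsetminus\{0\}$.
\end{thmA}

\begin{thmB}[\bf Accumulation on a hypersurface]
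The centers $P_n$ in Theorem A can be chosen so that their hyperbolic components $\cH_n$ have the following property. There is a complex submanifold $S\ni\lim P_n$ of dimension $m-1$, each point of which is the limit of a sequence $g_n\in\cH_n$.
\end{thmB}

\begin{thmC}[\bf No parabolic cycle is needed]
Consider one of the following properties of a polynomial:
\begin{itemize}
\item[(i)] it has a cycle of multiplier $e^{2\pi i\theta}$, where $\theta\in\mathbb R$ is given;
\item[(ii)] all its cycles are repelling.
\end{itemize}
Then there are hyperbolic components $\cH_n$ of disjoint type, with all periods tending to infinity, and holomorphic disks $\Delta_n\subset\cH_n$ through their centers, such that $\ov{\Delta_n}$ converges in the Hausdorff metric to a continuum in $\cN$ all of whose points have that property. The diameter of this continuum is at least a constant $\delta>0$ that depends only on $\cN$.
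\end{thmC}

\begin{rem}
(1) It matters that {\it all} the periods tend to infinity. If one of them stays bounded, then its multiplier sweeps out the unit disk, and the components are large for a trivial reason.

(2) A limit of points from distinct hyperbolic components belongs to the bifurcation locus, which is nowhere dense. So the dimension of $S$ cannot be increased.

(3) The closure of the set of Misiurewicz polynomials is the support of the bifurcation measure \cite{DF}. The theorems therefore apply near every point of this support.
\end{rem}

\section{Quadratic-like families and parabolic implosion}

We shall recognize copies of $M$ by the following quantitative form of a theorem of Douady and Hubbard.

\begin{lem}[McMullen {\cite[Lemma 4.2]{Mc2}}]\label{mcm}
For every $\kappa\in(0,1)$ there is an $\eps\in(0,1/10)$ with the following property. Let $g_a(X)$ be holomorphic in $(a,X)\in D(20)^2$, with $g_a'(0)=0$ and $|g_a-Q_a|<\eps$. Then the set of $a$ for which the orbit of $0$ stays in $D(20)$ equals $\alpha(M)$, where $\alpha$ is a $(1+\kappa)$-quasiconformal homeomorphism of $\C$. For $c\in M$ we have $|\alpha(c)-c|<\kappa$, and $g_{\alpha(c)}$ is hybrid equivalent to $Q_c$.
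\end{lem}

We also use that straightening is continuous on quadratic-like maps with connected Julia set (\cite{DH2}, \cite[Proposition 4.7]{Mc1}). A hybrid equivalence sends repelling cycles to repelling cycles, and it preserves the multipliers of all other cycles (see \cite[\S2]{EY}).

Now let $Q:=Q_{1/4}$, and let $\cB$ be the interior of $K(Q)$, which is the basin of the parabolic fixed point $1/2$. Note that $D(1/2)\subset\cB\subset D(2)$ and that the orbit of the critical value lies in $[1/4,1/2)$. Let $\varphi:\cB\to\C$ be an attracting Fatou coordinate and $\psi:\C\to\C$ a repelling Fatou parametrization, so that
$$
\varphi(Q(Z))=\varphi(Z)+1,\qquad \psi(w+1)=Q(\psi(w)).
$$
The map $\varphi$ sends an attracting petal univalently onto a right half-plane, and $\psi$ sends a left half-plane univalently onto a repelling petal. The {\it Lavaurs map} of phase $\sigma\in\C$ is
$$
L_\sigma(Z):=\psi(\varphi(Z)+\sigma),\qquad Z\in\cB .
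$$
We fix the additive constants in $\varphi$ and $\psi$ so that the following theorem holds (\cite{L}, \cite[\S4 and Appendix]{Sh1}, \cite{Sh2}).

\begin{thm}[Douady, Lavaurs, Shishikura]\label{lav}
Let $g_j$ be holomorphic functions, defined on domains that exhaust $\C$, which converge to $Q$ locally uniformly. Suppose that $g_j$ has a fixed point tending to $1/2$ with multiplier $\exp(2\pi i/(n_j-\sigma_j))$, where the integers $n_j$ tend to $+\infty$ and $\sigma_j\to\sigma$. Then $g_j^{n_j}\to L_\sigma$ locally uniformly on $\cB$.
\end{thm}

We record three elementary properties of $\varphi$ and $\psi$.

\begin{lem}\label{fatou}
{\rm(1)} We have $\varphi(Z)=\varphi(0)+AZ^2+O(Z^4)$ with $A\ne0$. On every disk disjoint from $\varphi(0)+\Z$ there is a univalent branch of $\varphi^{-1}$.

{\rm(2)} Every point outside $K(Q)$ has a non-critical preimage under $\psi$.

{\rm(3)} There are univalent branches $\beta$ of $\psi^{-1}$ on $D(1/8)$ with $|\beta'(0)|$ arbitrarily small.
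\end{lem}

\begin{proof}
(1) We have $\varphi=\varphi\circ Q^N-N$, and $Q^N$ is even with a simple critical point at $0$. Taking $N$ large gives the expansion. Given the disk, translate it by a large integer $N$ and send it into the attracting petal by $\varphi^{-1}$. The result misses the critical orbit, so it can be pulled back by $Q^N$.

(2), (3) By Picard's theorem $\psi$ takes a value in the Julia set. By the functional equation, the repelling petal then contains a point $y$ of the Julia set. The iterated preimages of any point accumulate at $y$, and this gives (2).

For (3), take branches of $Q^{-N}$ on $D(1/4)$ whose values at $0$ tend to $y$. They form a normal family. The function $\varphi$ tends to infinity along them, so every limit takes values in the Julia set and is the constant $y$. Compose their restrictions to $D(1/8)$ with the inverse of $\psi$ on the petal, and add $N$.
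\end{proof}

\section{Rescaling near a Misiurewicz polynomial}

In this section we find a region of $\cP_d$ in which $\omega_1$ has a return map close to $Z^2+C$, while the other critical orbits can be placed freely in the $Z$-plane. The rescaling is a several-parameter form of the Misiurewicz cascades of \cite{DH2,EE,Mc2}; compare \cite{BE,G}. To close up the other critical orbits, we place preimages of the critical points outside the small filled Julia set. This device is used for a single critical point in \cite{DBDS} and \cite[Lemma 4.1]{KK}.

Let $f_0$ be a Misiurewicz polynomial. We mark the critical points of nearby polynomials, passing to the finite cover of $\cP_d$ by the space $\C^m$ of critically marked polynomials if necessary. Choose $\ell,q\ge1$ such that all the points $x_i:=f_0^\ell(\omega_i)$ are fixed by $f_0^q$. They are repelling, so they continue to fixed points $x_i(f)$ of $f^q$, with multipliers $\mu_i=\mu_i(f)$. Let $\Psi_i=\Psi_{i,f}:\C\to\C$ be the Poincar\'e function:
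$$
\Psi_i(0)=x_i(f),\qquad \Psi_i'(0)=1,\qquad f^q(\Psi_i(w))=\Psi_i(\mu_iw).
$$
It depends holomorphically on $f$. For $f=f_0$ it is surjective, since $f_0$ has no finite exceptional point, and its critical values lie in the postcritical set. Using the local inverse of $\Psi_i$ near $0$, put $v_i(f):=\Psi_i^{-1}(f^\ell(\omega_i))$. Then
\begin{equation}\label{orbit}
f^{\ell+kq}(\omega_i)=\Psi_i(\mu_i^kv_i)\qquad(k\ge0).
\end{equation}

\begin{lem}\label{generic}
The polynomial $f_0$ is a limit of polynomials whose critical points land on $m$ distinct repelling cycles.
\end{lem}

\begin{proof}
The equations $f^{\ell+q}(\omega_i)=f^\ell(\omega_i)$, $1\le i\le m$, define an algebraic subset of the connectedness locus. This locus is compact \cite{BrH}, so the subset is finite. Hence $f_0$ is an isolated zero of $v=(v_1,\dots,v_m)$.

Choose points $y_1,\dots,y_m$ in distinct repelling cycles of $f_0$, outside the postcritical set. There are holomorphic functions $w_i(f)$ such that $\Psi_i(w_i(f))$ is the continuation of $y_i$. By Rouch\'e's theorem in $\C^m$, the system $v_i=\mu_i^{-k}w_i$ has solutions that tend to $f_0$ as $k\to\infty$. Now apply \eqref{orbit}.
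\end{proof}

From now on we assume that $f_0$ lies in the interior of $\cN$ and that its critical points land on $m$ distinct repelling cycles. In particular they are simple, and none of them lies in the postcritical set. The transversality theorem of van Strien \cite{vS} (see also \cite{BE}) then states that {\it $v=(v_1,\dots,v_m)$ is a system of local coordinates of $\cP_d$ at $f_0$}.

\begin{prop}\label{resc}
For every large $k$ there are a number $r_k$, with $r_k\to\infty$, and a holomorphic embedding
$$
\Pi_k:=D(20)\times D(r_k)^{m-1}\to\cN,\qquad t=(C,W)=(C,W_2,\dots,W_m)\mapsto f_t .
$$
There is also a conformal coordinate $Z$ centered at $\omega_1$, depending holomorphically on $t$, such that the following hold with $p:=\ell+kq$ and $2\le i\le m$.
\begin{itemize}
\item[(1)] Near $\omega_1$, the map $f_t^p$ is given by an even function $F_t(Z)$ whose only critical point is $0$. As $k\to\infty$, the domain of $F_t$ exhausts $\C$ and $F_t(Z)-(Z^2+C)\to0$, uniformly in $t$ and locally uniformly in $Z$. Moreover $|F_t(Z)|\ge2|Z|$ whenever $|Z|\ge6$.
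\item[(2)] The map $f_t^p$ sends $\omega_i$ to the point $Z=W_i$ with local degree two.
\item[(3)] There are a holomorphic function $\xi_i$ on $\Pi_k$ with $100\le|\xi_i|<10^5$, and an integer $e_i$, such that $f_t^{e_i}$ sends the point $Z=\xi_i(t)$ to $\omega_i$ with local degree one.
\item[(4)] The following points lie outside the disk $\{|Z|\le6\}$: the images under $f_t^j$, $0<j<p$, of $\omega_i$ and of any point in the domain of $F_t$; and the images of $\xi_i(t)$ under $f_t^j$, $0\le j\le e_i$.
\end{itemize}
\end{prop}

The dependence of $F_t$ and $\xi_i$ on $k$ is suppressed in the notation.

\begin{proof}
{\it The return map.}
Since $f^\ell$ has a simple critical point at $\omega_1$, there is a local coordinate $z$ centered at $\omega_1$, holomorphic in $f$, in which
$$
\Psi_1^{-1}\circ f^\ell(z)=v_1+z^2 .
$$
For $1\le i\le m$ choose $b_i$ with $\Psi_{i,f_0}(b_i)=\omega_1$. It is not a critical point of $\Psi_{i,f_0}$. Let $\Theta_i(z)=\Theta_{i,f}(z)$ be the corresponding branch of $\Psi_i^{-1}$, written in the coordinate $z$. Fix $r_0>0$ so small that, for $f$ near $f_0$, the maps $\Theta_i$ are univalent near $\ov D(r_0)$ and $|\Theta_1'(z)/\Theta_1'(0)-1|\le1/4$ there. Put
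$$
\tau:=\frac{\Theta_1'(0)}{\mu_1^{k}},\quad Z:=\frac z\tau,\quad
H(Z):=\frac{\Theta_1(\tau Z)-\Theta_1(0)}{\tau\Theta_1'(0)},\quad
C:=\frac{\mu_1^kv_1-\Theta_1(0)}{\tau\Theta_1'(0)} .
$$
The function $H$ is univalent on $D(r_0/|\tau|)$ and satisfies $|H(Z)-Z|\le|Z|/4$. It tends to the identity locally uniformly as $k\to\infty$.

We have $f^p(z)=\Psi_1(\mu_1^k(v_1+z^2))$ and
$$
\mu_1^k(v_1+z^2)=\Theta_1(0)+\tau\Theta_1'(0)(Z^2+C).
$$
Hence, for $|C|<20$, the map $f^p$ is given by
$$
F(Z)=H^{-1}(Z^2+C)
$$
wherever $Z^2+C$ lies in the image of $H$. On this domain $|z|=O(|\tau|^{1/2})$. Also $\frac54|F(Z)|\ge|Z|^2-20$, which gives $|F(Z)|\ge2|Z|$ for $|Z|\ge6$. This proves (1).

\smallskip
{\it The parameters.}
Let $u=(u_1,\dots,u_m)$ range over a small fixed ball around $b=(b_1,\dots,b_m)$, and define $f$ by $v_i(f)=\mu_i(f_0)^{-k}u_i$. Then $f\to f_0$ exponentially fast, so $(\mu_i(f)/\mu_i(f_0))^k\to1$ uniformly. In particular $\tau/\tau_0\to1$, where $\tau_0:=\tau(f_0)$.

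By \eqref{orbit}, the $Z$-coordinate of $f^p(\omega_i)$ is $W_i:=\Theta_i^{-1}(\mu_i^kv_i)/\tau$. The local degree is two, because it is two for $f^\ell$ and $\Psi_i$ is univalent near $b_i$. This is (2). As a function of $u$, the vector $\tau_0\cdot(C,W_2,\dots,W_m)$ converges uniformly to
$$
\Big(\frac{u_1-b_1}{\Theta_{1,f_0}'(0)},\ \Theta_{2,f_0}^{-1}(u_2),\ \dots,\ \Theta_{m,f_0}^{-1}(u_m)\Big).
$$
This limit is biholomorphic and sends $b$ to $0$. Therefore $(C,W)$ are coordinates that cover a polydisk of radius $r_k=\mathrm{const}/|\tau_0|$ around $0$. This defines the embedding.

\smallskip
{\it The points $\xi_i$.}
Since $\omega_1$ belongs to the Julia set of $f_0$, some point $z_i$ with $0<|z_i|<r_0/4$ is an iterated preimage of $\omega_i$. Its orbit meets no critical point before $\omega_i$, so it moves holomorphically with $f$. For large $k$, its $Z$-coordinate $\xi(t)$ satisfies
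\begin{equation}\label{band}
T/2\le|\xi|\le2T\quad\text{on }\Pi_k,
\end{equation}
where $T=|z_i/\tau_0|\ge200$.

Suppose that \eqref{band} holds with $T\ge200^2$. Then $T/4\le|H(\xi)-C|\le4T$, so $H(\xi)-C$ has a holomorphic square root on $\Pi_k$. This root is a non-critical preimage of $\xi$ under $F$, and it satisfies \eqref{band} with $\sqrt T$ in place of $T$. Repeating this until $200\le T<200^2$, we obtain $\xi_i$. This proves (3).

\smallskip
{\it The intermediate points.}
Consider an orbit segment of length $p$ that starts at $\omega_i$ or in the domain of $F$. Its first $\ell$ iterates are close to the postcritical set of $f_0$. Its other intermediate points lie in the disks
$$
f^j\circ\Psi_i\big(\mu_i^{-s}\,\Theta_i(\ov D(r_0))\big),\qquad 1\le i\le m,\quad s\ge1,\quad 0\le j<q .
$$
For $f=f_0$, none of these disks contains $\omega_1$, since $f_0^{sq-j}$ is univalent near it. They shrink to the cycle of $x_i$ as $s\to\infty$, uniformly in $f$. So they stay at a definite distance from $\omega_1$ for all $f$ near $f_0$. The same is true of the finite orbit from $z_i$ to $\omega_i$. On the other hand, the disk $\{|Z|\le6\}$ shrinks to $\omega_1$ as $k\to\infty$. Finally, all the square roots taken above have modulus at least $100$. This proves (4).
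\end{proof}

\section{Proof of Theorem A}

The mechanism is the following. We let $F_t$ implode near $Q$, and we find a copy of $M$ in the plane of the phase $\sigma$. (Copies created by implosion go back to \cite{L,DBDS}.) The phase cannot be read from the limit polynomial. However, to keep $\omega_i$ periodic while $\sigma$ varies we must move $W_i$, and the coordinate $W_i$ can be read from the limit.

Let $\eps$ be given by Lemma \ref{mcm}. The functions $\xi_i$ are uniformly bounded. Along a subsequence of $k$, they converge locally uniformly on $D(20)\times\C^{m-1}$, and we use only these $k$. By Liouville's theorem the limits do not depend on $W$. Let $\xi_i^*$ be the value of the limit at $C=1/4$. Since $|\xi_i^*|\ge100$, this point lies outside $K(Q)$.

\medskip\noindent{\bf Step (A1): The model.}
Take a branch $\beta$ as in Lemma \ref{fatou}(3), and put
$$
s:=\beta'(0)/A,\qquad \sigma(a):=\beta(0)-\varphi(0)+As^2a .
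$$
For $|X|\le100$ and $|a|\le21$ we have
$$
\varphi(sX)+\sigma(a)=\beta(0)+\beta'(0)\big(s(X^2+a)+O(s^3)\big).
$$
By the Koebe theorem, $\psi(\beta(0)+\beta'(0)w)=w+O(w^2)$ for small $w$, uniformly in $\beta$. We can therefore fix $\beta$ so that $|s|<10^{-3}$ and
\begin{equation}\label{model}
\big|L_{\sigma(a)}(sX)/s-(X^2+a)\big|<\eps/2\qquad(|X|\le100,\ |a|\le21).
\end{equation}

For $2\le i\le m$, choose $w_i$ with $\psi(w_i)=\xi_i^*$ and $\psi'(w_i)\ne0$. The map $\psi$ sends $w_i+\Z$ outside $K(Q)$, and it sends $\beta(D(1/8))$ into $K(Q)$. The set $\beta(D(1/8))$ contains the disk of radius $|As|/32$ around $\beta(0)$. Hence
$$
\operatorname{dist}(w_i-\beta(0),\Z)\ge|As|/32>21|As^2| .
$$
Thus the disk $\{w_i-\sigma(a):|a|<21\}$ misses $\varphi(0)+\Z$. By Lemma \ref{fatou}(1) we can define univalent functions
$$
W_i^*:D(21)\to\cB,\qquad W_i^*(a):=\varphi^{-1}(w_i-\sigma(a)).
$$
They satisfy
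\begin{equation}\label{target}
L_{\sigma(a)}(W_i^*(a))=\xi_i^*,\qquad L_{\sigma(a)}'(W_i^*(a))\ne0 .
\end{equation}

\medskip\noindent{\bf Step (A2): Construction of the curves $\Gamma_n$.}
Consider the equations $F_t(Z)=Z$ and $F_t'(Z)=\mu$ in the unknowns $(Z,C)$. For the map $Z^2+C$ they have the non-degenerate solution $(\mu/2,\ \mu/2-\mu^2/4)$. So for large $k$ they have a solution $(Z_k(\mu,W),C_k(\mu,W))$ that is holomorphic for $|\mu-1|<1/2$ and $W\in D(3)^{m-1}$, and converges uniformly to the former. Put
$$
t_{k,n}(a,W):=\Big(C_k\big(e^{2\pi i/(n-\sigma(a))},W\big),\ W\Big).
$$
Theorem \ref{lav} applies along any sequence in which $k$ and $n$ tend to infinity and $a$ converges. It follows that
\begin{equation}\label{conv}
F^n_{t_{k,n}(a,W)}(Z)\to L_{\sigma(a)}(Z)\qquad\text{as }\min(k,n)\to\infty,
\end{equation}
locally uniformly in $(Z,a,W)\in\cB\times D(21)\times D(3)^{m-1}$. No relation between $k$ and $n$ is required here. Likewise $\xi_i(t_{k,n}(a,W))\to\xi_i^*$.

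Now consider the following system in the unknown $W$:
\begin{equation}\label{system}
F_t^n(W_i)=\xi_i(t)\quad(2\le i\le m),\qquad\text{where } t=t_{k,n}(a,W).
\end{equation}
By \eqref{target}, its limit has the non-degenerate solution $W^*(a)$. Hence, for large $k$ and $n$, it has a solution $W^{k,n}(a)$ that is holomorphic in $a\in D(20)$, and $W^{k,n}\to W^*$ uniformly. At the parameter $t=t_{k,n}(a,W^{k,n}(a))$ we put
$$
\Gamma_n(a):=f_t,\qquad G_{n,a}(X):=F_t^n(sX)/s .
$$

Since $W_2^*$ is univalent, there is an $\eps'>0$ such that every holomorphic function within $\eps'$ of $W_2^*$ on $D(20)$ is univalent on $D(5)$. We may take $\eps'<1/2$. By \eqref{model} and \eqref{conv}, there is a $k_0$ such that for all $k,n\ge k_0$:
\begin{itemize}
\item $|G_{n,a}(X)-(X^2+a)|<\eps$ for $|X|\le100$ and $|a|<20$;
\item $|W_i^{k,n}-W_i^*|\le\eps'$ on $D(20)$ for every $i$;
\item the left side of \eqref{conv} is defined and uniformly bounded on neighborhoods of fixed size of the points $(Z,a,W)$ with $|a|\le4$, $W=W^{k,n}(a)$ and $Z\in\{0,W_2,\dots,W_m\}$.
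\end{itemize}
{\it We now fix one such $k$ and let only $n$ vary.} We write $W^n:=W^{k,n}$. The map $\Gamma_n:D(4)\to\cN$ is an embedding, because its coordinate $W_2$ is univalent on $D(5)$.

\medskip\noindent{\bf Step (A3): Each $\Gamma_n$ contains a small Mandelbrot set.}
We check Definition \ref{def} with $\nu=pn$. Fix $a\in D(4)$, and abbreviate the maps to $f$, $F$ and $G$.

By \eqref{system}, the orbit of $\omega_i$ passes through $W_i$ and $\xi_i$, and returns to $\omega_i$ after $p+pn+e_i$ steps. Let $U$ be the disk $\{|X|<10\}$, where $Z=sX$. Since $F^n(\ov U)\subset\{|Z|<6\}$, Proposition \ref{resc}(1) gives
\begin{equation}\label{stay}
F^j(\ov U)\subset\{|Z|<6\}\qquad(0\le j\le n).
\end{equation}
As $|\xi_i|\ge100$, no point $F^j(W_i)$ with $0\le j\le n$ lies in $\ov U$. Together with Proposition \ref{resc}(4), this shows that the cycle of $\omega_i$ misses $\ov U$. It also shows that $F^n$ is not critical at $W_i$, so $f^{p+pn+e_i}$ has local degree two at $\omega_i$. Consequently the period of $\omega_i$ is exactly $p+pn+e_i$, and its cycle contains no other critical point. This proves (a).

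The map $G$ is even and $\eps$-close to $Q_a$. Hence it is quadratic-like from $U':=G^{-1}(U)\subset\{|X|<4\}$ onto $U$, and (b) holds. Condition (d) follows from Lemma \ref{mcm}. Let $\alpha_n$ be the quasiconformal map given by that lemma.

For (c), it remains to show that $f^j(\ov{U'})\cap\ov U=\emptyset$ for $0<j<pn$. Indeed, any other forbidden intersection is mapped by an iterate of $f$ to one that involves $\ov U$. If $p$ does not divide $j$, the claim follows from \eqref{stay} and Proposition \ref{resc}(4). So we must show that
$$
F^j(\ov{U'})\cap\ov U=\emptyset\qquad(0<j<n).
$$

We write all maps in the coordinate $X$. The even map $G$ is proper of degree two over $D(100)$, and $F^j$ is even. Hence $F^j=\lambda\circ G$ for a holomorphic function $\lambda$ on $D(100)$, and $F^{n-j}\circ\lambda=\mathrm{id}$. Thus $\lambda$ is univalent and omits the critical point $0$. Suppose that $F^j(\ov{U'})=\lambda(\ov D(10))$ meets $\ov D(10)$. The distortion theorem for univalent functions without zeros then gives
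$$
|\lambda(0)|\le10\,(11/9)^2<15 .
$$
Near $0$ we have $G\circ\lambda=F^j$, which is critical at $0$. So $\lambda(0)$ is a critical point of $G$ in $D(15)$. By Rouch\'e's theorem the only such point is $0$, a contradiction. This proves (c).

The center is $P_n:=\Gamma_n(\alpha_n(0))$. By (c), its critical point $\omega_1$ has period exactly $pn$. This proves assertion (1) of the theorem.

\medskip\noindent{\bf Step (A4): Passage to the limit.}
We pass to a subsequence of $n$ along which $W^n\to W^\infty$ locally uniformly on $D(20)$ and $\alpha_n\to\alpha$ locally uniformly on $\C$. The map $\alpha$ is a $(1+\kappa)$-quasiconformal homeomorphism with $\alpha(M)\subset D(3)$, because $|\alpha_n(c)-c|<\kappa$ on $M$. The function $W_2^\infty$ is within $\eps'$ of $W_2^*$, so it is univalent on $D(5)$. Since $e^{2\pi i/(n-\sigma(a))}\to1$, the maps $\Gamma_n$ converge uniformly on $D(4)$ to the embedding
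$$
\Gamma_\infty(a):=f_t,\qquad t=\big(C_k(1,W^\infty(a)),\ W^\infty(a)\big).
$$
For these parameters $F_t$ has a fixed point of multiplier $1$, which gives (2). Finally,
$$
P_n\perp c=\Gamma_n(\alpha_n(c))\to\Gamma_\infty(\alpha(c))
$$
uniformly on $M$. This is (3), and Theorem A is proved. \qed

\section{Proof of Theorem B}

We keep the notation of Section 5 and put $a_n:=\alpha_n(0)$. We now let $W$ vary freely near $W^n(a_n)$, and consider $f=f_t$ with $t=t_{k,n}(a_n,W)$. The relevant return maps are
$$
f^{pn}\ \text{ near }\omega_1,\qquad f^{e_i}\circ f^{pn}\circ f^p\ \text{ near }\omega_i\quad(2\le i\le m).
$$
The integers $p$ and $e_i$ do not depend on $n$. By the third condition on $k_0$ in Step (A2), the return maps are holomorphic and uniformly bounded, as functions of the point and of $W$, on neighborhoods whose size does not depend on $n$.

At $W=W^n(a_n)$, each return map has a superattracting fixed point at the corresponding critical point. By the Cauchy estimates there are $\rho,\delta_0>0$, independent of $n$, with the following property. If $|W-W^n(a_n)|<\delta_0$, then each return map sends the disk of radius $\rho$ around that fixed point into the concentric disk of radius $\rho/2$. Decreasing $\delta_0$, we may assume that this disk still contains the critical point of $f$. Then all the critical points of $f$ are attracted to attracting cycles. These polynomials form a connected set that contains $P_n$, so they belong to $\cH_n$.

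Let $S$ be the set of polynomials $f_t$ with
$$
t=(C_k(1,W),W),\qquad |W-W^\infty(\alpha(0))|<\delta_0 .
$$
It is a submanifold of dimension $m-1$ through $\lim P_n$. For each such $W$, the polynomials with parameters $t_{k,n}(a_n,W)$ belong to $\cH_n$ for large $n$ and converge to $f_t$. \qed

\section{Proof of Theorem C}

This proof does not use Theorem \ref{lav}. We show instead that the landing point of some external ray moves by a definite amount as $c$ crosses a suitable hyperbolic component of $M$. We then make the coordinates $W_i$ follow that point.

For $c\in M$, let $E^c:\C\smallsetminus\ov D(1)\to\C\smallsetminus K(Q_c)$ be the inverse of the B\"ottcher coordinate. It is odd, and $|E^c(\zeta)|\le2|\zeta|$ by the maximum principle. If $c$ is hyperbolic or parabolic, then $E^c$ extends continuously to the unit circle \cite{DH1}, and we write $\gamma_c(\vartheta):=E^c(e^{2\pi i\vartheta})$. Recall also from \cite{DH1} that the multiplier maps each hyperbolic component $\Omega$ of $M$ conformally onto the unit disk, and extends to a homeomorphism of the closures. The point of multiplier $1$ is the {\it root} of $\Omega$.

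\medskip\noindent{\bf Step (C1): A ray whose landing point moves far.}
We call $\Omega$ {\it wide} if the parabolic cycle at its root is contained in $\{|z|>2/5\}$. Let $r^{(j)}\in\partial\Omega$ be the point of multiplier $e^{2\pi i/j}$, and let $\Omega^{(j)}$ be the satellite component with root $r^{(j)}$.

\begin{lem}\label{wide}
Let $\Omega$ be wide, with center $c_0$. Then for every large $j$ the component $\Omega^{(j)}$ is wide, and there is an angle $\vartheta$ such that
$$
|\gamma_{r^{(j)}}(\vartheta)-\gamma_{c_0}(\vartheta)|>1/3 .
$$
\end{lem}

\begin{proof}
The points $r^{(j)}$ tend to the root of $\Omega$. Their parabolic cycles have a fixed period, so they accumulate only on the unique non-repelling cycle at that root. This gives the first assertion.

Consider the orbit portrait of the parabolic cycle at $r^{(j)}$, and let $\ell_j$ be the length of its characteristic arc (see \cite{Mi2}). The wakes of the components $\Omega^{(j)}$ are pairwise disjoint. Hence so are these arcs, and $\ell_j\to0$. By \cite[Lemmas 2.5 and 2.6]{Mi2}, the characteristic arc is the critical value arc associated with a critical arc of length $(1+\ell_j)/2$. The endpoints $\vartheta_j,\vartheta_j'$ of this critical arc are the angles of two rays that land at the same point $y_j$ of the parabolic cycle. Thus
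$$
\gamma_{r^{(j)}}(\vartheta_j)+\gamma_{r^{(j)}}(\vartheta_j')=2y_j,\qquad |y_j|>2/5 .
$$
On the other hand, $\gamma_{c_0}$ is uniformly continuous and $\gamma_{c_0}(\vartheta+1/2)=-\gamma_{c_0}(\vartheta)$. Therefore $\gamma_{c_0}(\vartheta_j)+\gamma_{c_0}(\vartheta_j')\to0$. Subtracting, we see that one of the two angles has the required property.
\end{proof}

We now choose wide components $\Omega_n$ whose periods tend to infinity.

In case (i), let $\Omega_n$ be the satellites of the main cardioid at distinct rational internal angles that tend to $\theta$. They are wide, since an indifferent fixed point of $Q_c$ has modulus $1/2$. By the Yoccoz inequality \cite{Hu}, they shrink to the parameter with a fixed point of multiplier $e^{2\pi i\theta}$.

In case (ii), let $\Omega_0$ be the main hyperbolic component, and let $\Omega_{n+1}$ be a wide satellite of $\Omega_n$ given by Lemma \ref{wide}. (Such towers of satellites are due to Douady and Hubbard; see \cite{So}.) Every accumulation point $c$ of the $\Omega_n$ lies in all the nested copies of $M$ centered in the $\Omega_n$. So $Q_c$ is infinitely renormalizable. Its cycles are all repelling, and $K(Q_c)$ has empty interior \cite[Theorem 8.1]{Mc1}.

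\medskip\noindent{\bf Step (C2): Straightening close to the identity.}
We restrict the parameter $t$ in Proposition \ref{resc} to $\Pi:=D(20)\times D(4)^{m-1}$. Let $K_t$ be the set of points whose $F_t$-orbit stays in $D(6)$, and let
$$
\cM:=\{t\in\Pi:0\in K_t\}.
$$
For large $k$, Lemma \ref{mcm} applies to the family $C\mapsto F_{(C,W)}$ for every $W$. In particular $|C|<3$ on $\cM$, and straightening gives a continuous map $\chi:\cM\to M$. The next lemma uses the almost conformal straightening of Kawahira and Kisaka \cite[Lemmas 7.1 and 7.2]{KK}. We include a proof because we need joint continuity in all the parameters.

\begin{lem}\label{str}
If $k$ is large, then the following hold with $R:=10^5$.
\begin{itemize}
\item[(1)] The map $(\chi,W):\cM\to M\times D(4)^{m-1}$ is a homeomorphism. Its inverse $t(c,W)$ is holomorphic wherever $c$ is hyperbolic.
\item[(2)] For $t\in\cM$ there are homeomorphisms $E_t:\C\smallsetminus\ov D(1)\to\C\smallsetminus K_t$, jointly continuous in $t$ and the variable, with $|E_t-E^{\chi(t)}|<1/100$. If $|E_t(\zeta^2)|<R$, then $|E_t(\zeta)|<R$ and $F_t(E_t(\zeta))=E_t(\zeta^2)$.
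\end{itemize}
\end{lem}

\begin{proof}
(1) The map is continuous and proper, and it is bijective by Lemma \ref{mcm}. If $\Omega$ is a hyperbolic component of $M$, then $\chi^{-1}(\Omega)$ is open in $\Pi$. There $\chi$ is holomorphic, because it preserves the attracting multiplier. A holomorphic bijection has a holomorphic inverse.

(2) Take a smooth radial function $\varrho$ that equals $1$ on $D(R)$ and $0$ outside $D(2R)$, and put
$$
\widetilde F_t:=Q_C+\varrho\cdot(F_t-Q_C).
$$
For large $k$, this is an even quasiregular map of $\C$ of degree two. Its Beltrami coefficient tends to zero uniformly as $k\to\infty$. The coefficient is supported in the annulus $\{R\le|Z|\le2R\}$, which every orbit visits at most once.

Pull back the standard conformal structure from $\{|Z|>2R\}$, and keep the standard structure on $K_t$. This gives an even invariant Beltrami coefficient, supported in $\ov D(2R)$, whose norm tends to zero. Let $h_t(Z)=Z+O(1/Z)$ be the principal solution of the Beltrami equation. It is odd, and it tends to the identity uniformly on $\C$ and uniformly in $t$. The map $h_t\circ\widetilde F_t\circ h_t^{-1}$ is an even monic quadratic polynomial that is hybrid equivalent to $F_t$. So it equals $Q_{\chi(t)}$.

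Put $E_t:=h_t^{-1}\circ E^{\chi(t)}$. Then $\widetilde F_t(E_t(\zeta))=E_t(\zeta^2)$, and all the assertions follow except continuity. Near infinity, $E_t$ is the inverse B\"ottcher coordinate of $Q_C$, which is continuous in $t$. Elsewhere it is obtained by lifting finitely many times under the coverings $\widetilde F_t$, which also depend continuously on $t$.
\end{proof}

We fix such a $k$ for the rest of the proof. The map $t\mapsto f_t$ is injective on the compact set $\ov D(3)^m$. So there is a $\delta>0$ such that two parameters in this set whose coordinates $W_2$ differ by at least $1/4$ give polynomials at distance at least $\delta$.

\medskip\noindent{\bf Step (C3): Construction of the disks $\Delta_n$.}
Let $c_n$ be the center of $\Omega_n$. By Lemma \ref{wide} there are a parabolic parameter $c_n'\in\partial\Omega_n$ and an angle $\vartheta$ with
\begin{equation}\label{far}
|\gamma_{c_n'}(\vartheta)-\gamma_{c_n}(\vartheta)|>1/3 .
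\end{equation}

For $2\le j\le m$, the function $E_t^{-1}(\xi_j(t))$ takes values in a fixed compact annulus in $\{|\zeta|>1\}$, and so it is continuous on $\cM$. The set $\chi^{-1}(\ov{\Omega_n})$ is homeomorphic to $\ov{\Omega_n}\times D(4)^{m-1}$, which is contractible. On this set the function therefore has a continuous logarithm $\Lambda_j(t)$. For an integer $N=N_n\ge n$, to be chosen, put
$$
\eta_j(t):=E_t\Big(\exp\frac{\Lambda_j(t)+2\pi i\lfloor2^N\vartheta\rfloor}{2^N}\Big).
$$
Then $F_t^N(\eta_j(t))=\xi_j(t)$. This orbit stays in $D(R)\smallsetminus K_t$, so it avoids the critical point. By the implicit function theorem, the continuous function $\eta_j$ is holomorphic on $\chi^{-1}(\Omega_n)$.

As $N\to\infty$, the argument of $E_t$ above tends to $e^{2\pi i\vartheta}$, uniformly for $t=t(c,W)$ with $c\in\ov{\Omega_n}$ and $W\in\ov D(3)^{m-1}$. We choose $N$ so large that, for these parameters, $|\eta_j|\le5/2$ and
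\begin{equation}\label{near}
|\eta_j(t(c,W))-\gamma_c(\vartheta)|<1/50\qquad\text{if }c\in\{c_n,c_n'\}.
\end{equation}

For $c\in\Omega_n$, the map $W\mapsto(\eta_j(t(c,W)))_{j}$ sends $D(3)^{m-1}$ holomorphically into $\ov D(5/2)^{m-1}$. It is a uniform contraction of the Kobayashi metric. So it has a unique fixed point $W(c)$, which depends holomorphically on $c$. We define
$$
\Delta_n:=\{f_t:\ t=t(c,W(c)),\ c\in\Omega_n\}.
$$

For a polynomial in $\Delta_n$ and $j\ge2$, the point $\omega_j$ returns to itself after $p+pN+e_j$ steps with local degree two. This number is therefore its exact period, and its cycle contains no other critical point. The point $\omega_1$ is attracted to a cycle that meets $K_t$. By Proposition \ref{resc}(4), the period of that cycle is $p$ times the period of $\Omega_n$. At $c=c_n$ the cycle contains $\omega_1$, so it differs from the other $m-1$ cycles. Thus $\Delta_n$ lies in a hyperbolic component $\cH_n$ of disjoint type and passes through its center, and all the periods tend to infinity.

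Let $W'$ be an accumulation point of $W(c)$ as $c\to c_n'$. By continuity, $W_2'=\eta_2(t(c_n',W'))$. From \eqref{far} and \eqref{near} we get
$$
|W_2'-W_2(c_n)|>\frac13-\frac2{50}>\frac14 .
$$
Hence $\operatorname{diam}\Delta_n\ge\delta$.

\medskip\noindent{\bf Step (C4): The limit polynomials.}
Along a subsequence, $\ov{\Delta_n}$ converges to a continuum in $\cN$ of diameter at least $\delta$. Let $f=f_t$ be a point of this continuum. Then $t\in\cM$, and $\chi(t)$ is an accumulation point of the $\Omega_n$.

In case (i), $F_t$ has a fixed point of multiplier $e^{2\pi i\theta}$. By Proposition \ref{resc}(4), it belongs to a cycle of $f$ of exact period $p$, which has the same multiplier.

In case (ii), all the cycles of $F_t$ are repelling, and $K_t$ is a full compact set with empty interior. On $\Delta_n$, the first $N_n\ge n$ iterates of $W_j$ stay in $D(R)$. In the limit the whole orbit stays in $\ov D(R)$, so $W_j\in K_t$. Hence the closure of the postcritical set of $f$ is contained in the union of
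$$
Y:=K_t\cup f(K_t)\cup\dots\cup f^{p-1}(K_t)
$$
and finitely many iterated preimages of points of $Y$. The $p$ pieces of $Y$ are pairwise disjoint, again by Proposition \ref{resc}(4).

The closure of the postcritical set contains every attracting, parabolic or Cremer cycle, and the boundary of every Siegel disk \cite{Mi3}. A cycle of one of the first three kinds would therefore meet $K_t$ and give a non-repelling cycle of $F_t$, which is impossible. The boundary of a Siegel disk is a continuum, so it would lie in a single piece of $Y$. Some Siegel disk in the same cycle would then have its boundary in $K_t$. As $K_t$ is full, it would contain that disk, which is also impossible. So all the cycles of $f$ are repelling, and Theorem C is proved. \qed

\section{Concluding Remarks}

Our arguments need a second critical point, and they say nothing about the Question for $d=2$. For $d\ge3$, it would be interesting to characterize the limits $P_\infty$ at which the answer is positive. Theorem C shows that the absence of indifferent cycles does not force hyperbolic components to shrink. In its proof, however, the large displacement takes place near the root of $\Omega_n$. We do not know whether tuning by a {\it fixed} $c$ can change the limit when $P_\infty$ has only repelling cycles.

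Transversality at Misiurewicz parameters is also available for rational maps that are not flexible Latt\`es maps \cite{BE}. We therefore expect the three theorems to hold in the moduli space of rational maps of every degree $d\ge2$, but we have not written out this case.

\end{document}
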